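\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\VV}{\mathbb{V}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
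\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Group spaces with $\mathbb{F}_q$-action and derived shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using perfect complexes of shtukas, we extend Drinfel'd's equivalence from finite group schemes to all balanced flat group spaces of finite presentation, over an arbitrary base ring. Over a noetherian ring, modules suffice for the subgroups of $\Ga^n$ exactly when the dimension is at most two. This decides the conjectures of Poguntke.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Fix a prime power $q=p^r$ and an $\Fq$-algebra $A$. The $\Fq$-linear endomorphisms of $\Ga$ form the twisted polynomial ring
\[R=A[\tau],\qquad \tau a=a^q\tau .\]
A \emph{shtuka} is a left $R$-module which is flat over $A$. Drinfel'd's functor and the Dieudonn\'e functor are
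\[\G(M)=\underline{\Hom}_R(M,\Ga)\qquad\text{and}\qquad \M(G)=\Hom_{\Fq}(G,\Ga).\]
By an \emph{$\Fq$-group} we mean a commutative group algebraic space with $\Fq$-action which is flat and of finite presentation over $A$. It is \emph{balanced} if its Verschiebung vanishes and its fibres satisfy Poguntke's condition \eqref{B} on primitive elements. For $q=p$, only the vanishing of the Verschiebung is required. The following two classifications are known.

\begin{thm}[\cite{DG}, IV, \S3, 6.6--6.7; \cite{Pog}, Theorem 1.4 and \S8]\label{known}
The functors $\G$ and $\M$ are quasi-inverse exact anti-equivalences
\begin{enumerate}
\item[(a)] between finitely generated $R$-modules and balanced $\Fq$-groups, if $A$ is a field;
\item[(b)] between shtukas which are finite locally free over $A$ and finite balanced $\Fq$-groups, for any $A$.
\end{enumerate}
\end{thm}

Our main result removes the restriction on the base in (a) and the restriction on the group in (b). To this end, we call a perfect complex $C$ of left $R$-modules a \emph{derived shtuka} if $k(x)\otimes^L_AC$ is concentrated in degree $0$ for every $x\in\Spec A$. Morphisms are taken in the derived category $D(R)$.

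\begin{thm}\label{main}
For every $\Fq$-algebra $A$, the functor
\[C\longmapsto \G(C)=R\underline{\Hom}_R(C,\Ga)\]
is an anti-equivalence from derived shtukas to balanced $\Fq$-groups. It commutes with base change, distinguished triangles correspond to short exact sequences, and $\M(\G(C))=H^0(C)$.
\end{thm}

In particular, this classifies all flat, finitely presented commutative group schemes in characteristic $p$ with trivial Verschiebung. They need not be finite, affine or separated.

Poguntke proposed a generalization of Theorem \ref{known} in terms of modules. Say that a flat affine $\Fq$-module scheme $G$, not necessarily of finite type, is \emph{of additive type} if locally on $\Spec A$ it has an equivariant closed embedding into $\Ga^N$, for some set $N$. He conjectured the following.
\begin{enumerate}
\item[(C1)] If $G$ is of additive type, then $\M(G)$ is flat (\cite{Pog}, 1.6 and 8.2).
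\item[(C2)] If $G$ is moreover finitely presented, then locally there is an embedding into some $\Ga^n$ for which $\M(\Ga^n)\to\M(G)$ is surjective (\cite{Pog}, 1.7).
\item[(C2$'$)] For $q=p$, statement (C2) holds whenever $\M(G)$ is flat (\cite{Pog}, 8.5).
\item[(C3)] For $q=p$, a flat affine group scheme of finite presentation with trivial Verschiebung is of additive type (\cite{Pog}, 3.3).
\end{enumerate}
Assuming (C1) and (C2$'$), he states an equivalence between finitely generated shtukas and finitely presented balanced groups of additive type (\cite{Pog}, Theorem 8.12). We determine which parts of this picture hold. Here $\Prim(G)$ denotes the module of all homomorphisms $G\to\Ga$, equivariant or not.

\begin{thm}\label{flatthm}
For every $A$, the functor $\G$ is an anti-equivalence from all shtukas to those group schemes $G$ of additive type for which $\Prim(G)$ is flat and \eqref{B} holds. The flatness is automatic if $A$ has weak global dimension at most $2$.

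Moreover, for a shtuka $M$, the scheme $\G(M)$ is finitely presented if and only if the $R$-module $M$ is. In particular, {\upshape(C2$'$)} is true.
\end{thm}

\begin{thm}\label{dimthm}
For a noetherian $\Fq$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\dim A\le 2$.
\item[(ii)] $\M(G)$ is flat for every finitely presented $G$ of additive type.
\item[(iii)] $\G$ is an anti-equivalence from finitely generated shtukas to balanced $\Fq$-groups of additive type.
\end{enumerate}
\end{thm}

Thus (C1) fails over every noetherian ring of dimension at least $3$. The remaining conjectures fail as well.

\begin{thm}\label{false}
For every $q$, there is an \'etale counterexample to {\upshape(C2)} over a threefold. There is a smooth affine balanced $\Fq$-group over $\mathbb{A}^4_{\Fq}$ which contradicts {\upshape(C3)}.
\end{thm}

We do not classify the groups which have neither a finite presentation nor a flat module of primitive elements.

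The functor $\G$ goes back to Drinfel'd \cite{Dri}. For $q=p$, the finite case is Cartier dual to the theory of groups of height one in \cite{SGA}, VII$_{\mathrm A}$; see also de Jong \cite{dJ}. For general $q$, versions of it are due to Taguchi \cite{Ta}, Abrashkin \cite{Abr} and Hartl--Singh \cite{HS}. The adjoint pair $(\G,\M)$ over a general ring is also the subject of a note by Zink \cite{Zink}. The first part of Theorem \ref{flatthm} is an argument of Milnor--Moore type, for which we claim no originality.

At the other extreme, \'etale $\Fp$-groups are constructible sheaves. For them, Theorem \ref{main} is the restriction to sheaves of the contravariant Riemann--Hilbert correspondence of Emerton--Kisin \cite{EK} and Bhatt--Lurie \cite{BL}. Mathew \cite{Mat} derives that correspondence from Breen's vanishing theorem on the perfect site. We borrow this idea for full faithfulness. On the fppf site the higher extensions of $\Ga$ do not vanish, and we control them by the calculations of Breen \cite{Bre} and Franjou--Lannes--Schwartz \cite{FLS}. Our counterexamples were suggested by Raynaud's non-representable quotient of $\Ga^2$ (\cite{Ray}, Chapter X).

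The paper is arranged as follows. Sections \ref{sec2} and \ref{sec3} introduce the two categories and give a criterion for perfectness. In \S\ref{sec4} we treat shtukas concentrated in one degree, and Artin base rings. Full faithfulness is proved in \S\ref{sec5}, and essential surjectivity in \S\ref{sec6}. The conjectures are decided in \S\ref{sec7}.

\section{Preliminaries on group spaces}\label{sec2}

\noindent\textbf{Convention:} Sheaves are sheaves of $\Fq$-vector spaces on the big fppf site of $\Spec A$, and $\Hom$ and $\Ext$ of sheaves refer to this category. A subscript $A'$ denotes base change to $A'$, and a subscript $x$ base change to $k(x)$. For complexes, base change is derived. We write $\sigma_p$ for the Frobenius of $A$, and $\sigma=\sigma_p^r$.

\begin{defn}
Let $G$ be an $\Fq$-group and $U\to G$ \'etale, with $U$ affine. The sum $U^p\to G$ factors uniquely through the symmetric power $\mathrm S^pU$, which is a categorical quotient among algebraic spaces (\cite{Ryd}, \S\S3--4). By flatness, $U^{(p)}$ is naturally a closed subscheme of $\mathrm S^pU$ (\cite{DG}, IV, \S3, 4.1). The resulting maps $U^{(p)}\to G$ glue to the \emph{Verschiebung} $V_G\colon G^{(p)}\to G$.
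\end{defn}

For schemes, this is the usual Verschiebung. It is functorial and commutes with base change. Hence its vanishing passes to flat subgroups and quotients.

\begin{lemma}\label{fibres}
Let $\varphi\colon G\to H$ be a morphism of $\Fq$-groups. If all $\varphi_x$ are faithfully flat, then so is $\varphi$, and $\ker\varphi$ is an $\Fq$-group. If all $\varphi_x$ have trivial kernel, then so does $\varphi$, and $\coker\varphi$ is an $\Fq$-group. In particular, a fibrewise isomorphism is an isomorphism.
\end{lemma}
\begin{proof}
The first claim is the fibrewise criterion for flatness. In the second case $\ker\varphi$ is unramified, so its unit section is a surjective open immersion. The quotient $H/G$ is an algebraic space by Artin's theorem (\cite{St}, 04S6), and it is flat and finitely presented by descent.
\end{proof}

\begin{defn}
Let $G=\Spec B$ be an affine $\Fq$-module scheme. The primitive elements $\Prim(G)\subset B$ form a module over $A[F]$, where $Fb=b^p$ and $F^r=\tau$. Since $A\otimes_{\Fp}\Fq\cong A^r$, it is the sum of its eigenspaces for the characters $\alpha\mapsto\alpha^{p^s}$, $0\le s<r$. The eigenspace with $s=0$ is $\M(G)$. The balance condition (cf.\ \cite{Pog}, Remark 6.11) is
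\begin{equation}\label{B}
A[F]\otimes_R\M(G)=\bigoplus_{s=0}^{r-1}(\sigma_p^s)^*\M(G)\longrightarrow\Prim(G)\quad\text{is bijective.}\tag{B}
\end{equation}
An $\Fq$-group $G$ is \emph{balanced} if $V_G=0$ and all $G_x$ satisfy \eqref{B}.
\end{defn}

\begin{rem}\label{remB}
Over a field, an $\Fq$-group is a scheme, and it is affine because it is killed by $p$. So the definition makes sense. Condition \eqref{B} is insensitive to field extensions. For finite $G$ with $V_G=0$, the module $\Prim(G)$ is locally free and commutes with base change, so we recover the definition of \cite{Pog}.

\'Etale $\Fq$-groups are balanced: their Frobenius is invertible, and their geometric fibres are powers of $\Fq$. By Theorem \ref{known}(a), the kernel of a faithfully flat morphism of balanced groups is balanced.
\end{rem}

\section{The category of derived shtukas}\label{sec3}

For an $R$-module $M$, let $\Phi\colon\sigma^*M\to M$ be the linearization of $\tau$. There is a standard exact sequence
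\[0\longrightarrow R\otimes_A\sigma^*M\longrightarrow R\otimes_AM\longrightarrow M\longrightarrow0.\]
Hence a shtuka has flat dimension at most $1$ over $R$. Note that free $R$-modules are shtukas.

\begin{defn}
For a bounded above complex of shtukas $C$, we put
\[\ell(C)=(R/R\tau)\otimes^L_RC=\cone(\Phi\colon\sigma^*C\to C)\in D(A).\]
\end{defn}

If $C$ is a derived shtuka, then $\ell(C)$ is perfect with fibres in degrees $-1$ and $0$. Thus it has Tor-amplitude in $[-1,0]$.

\begin{lemma}\label{amplitude}
Let $A$ be noetherian with $\dim A\le d\le\infty$, and let $X$ be a bounded complex of flat $A$-modules. If $H^j(X_x)=0$ for all $x$ and all $i-d\le j\le i$, then $H^i(X\otimes L)=0$ for every $A$-module $L$.
\end{lemma}
\begin{proof}
After localizing, we may take $d$ finite. We show by induction on $e\le d$ that $H^j(X\otimes L)=0$ for $i-d+e\le j\le i$, if $L$ is a union of finite modules of dimension at most $e$. It suffices to treat $L=A/\p$. For this, use the sequence $0\to A/\p\to k(\p)\to L'\to0$, in which $L'$ is a union of finite modules of smaller dimension.
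\end{proof}

\begin{lemma}\label{spread}
\begin{enumerate}
\item[(a)] Let $A$ be a domain with fraction field $k$. Every finitely generated $k[\tau]$-module extends to a shtuka over some $A_f$, $f\ne0$, which is perfect over $A_f[\tau]$.
\item[(b)] If $A=\varinjlim A_\lambda$, then derived shtukas, balanced $\Fq$-groups and their isomorphisms descend to some $A_\lambda$.
\item[(c)] A derived shtuka has Tor-amplitude in degrees $\ge0$ over $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By left division, a submodule of $k[\tau]^n$ has a basis in echelon form with monic pivots. Its coefficients lie in some $A_f$. Over $A_f[\tau]$, these rows remain independent, and the quotient by them is $A_f$-free.

(b) Perfect complexes, $\Fq$-groups, morphisms and the equation $V_G=0$ descend by the usual limit arguments. So our object is defined over a finitely generated $A_0$ mapping to some $A_\lambda$. Let $Z\subset\Spec A_0$ be the set where the fibre condition holds. By (a), and Theorem \ref{known}(a) in the case of groups, $Z$ contains a dense open subset of the closure of each of its points. Thus $Z$ is ind-constructible. It contains the image of $\Spec A$, hence that of some $\Spec A_\lambda$ (\cite{EGA}, 8.3.4).

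(c) By (b) we may assume $A$ noetherian, and then Lemma \ref{amplitude} applies.
\end{proof}

The ring $R$ is rarely noetherian. The next result will be our source of finiteness.

\begin{prop}\label{perfect}
Let $A$ be noetherian and $C$ a bounded complex of shtukas. Assume that
\begin{enumerate}
\item[(i)] the cohomology of $\ell(C)$ is finite over $A$;
\item[(ii)] for each prime $\p$ there is $f\notin\p$ such that $C_{(A/\p)_f}$ is perfect.
\end{enumerate}
Then $C$ is perfect over $R$.
\end{prop}
\begin{proof}
The hypotheses are preserved by passing to $A/J$, and by taking the cone of a map $R^n[j]\to C$. By noetherian induction, we assume the result over $A/J$ for all ideals $J\ne0$. It is enough to show that the top cohomology $H$ of every such $C$ is finitely generated over $R$. Indeed, killing it repeatedly by cones then shows that $C$ is pseudo-coherent, and $C$ has finite Tor-dimension over $R$.

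Say $H=H^0(C)$. We know that $H/JH$ is finitely generated for $J\neq0$. If $ab=0$ with $a,b\ne0$, choose a finitely generated $H'\subset H$ with $H=H'+aH=H'+bH$. Then $H=H'+abH=H'$.

Now let $A$ be a domain, and choose $f$ as in (ii) for $\p=0$. The modules $H_f$, $H/fH$ and $\coker(\Phi|H)=H^0(\ell(C))$ are finitely generated over $A_f[\tau]$, $R$ and $A$, respectively. After passing to a cone, we may assume that all three vanish. The kernel of $\Phi\colon\sigma^*H\to H$ is a quotient of $H^{-1}(\ell(C))$. So it is finite over $A$, and therefore killed by some $f^c$.

Write $H[g]$ for the kernel of $g\in A$ on $H$. As $H=fH$, applying $\sigma^*$ to $H[f^n]\to H\xrightarrow{f^n}H\to0$ gives an exact sequence
\[\sigma^*(H[f^n])\longrightarrow\sigma^*H\xrightarrow{\ f^{qn}\ }\sigma^*H\longrightarrow0.\]
Let $n>c$ and $z\in H[f^{qn-c}]$, and write $z=\Phi(y)$. Then $f^{qn}y=0$, so $z\in A\tau H[f^n]$. Since $qn-c>n$, induction shows that $H$ is generated over $R$ by $H[g]$, where $g=f^{c+1}$.

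Finally, $H^0(C/gC)=0$. Hence $H^{-1}(C/gC)$ is the top cohomology of a perfect complex, and is finitely generated over $R$. The connecting map $\delta\colon H^{-1}(C/gC)\to H[g]$ is $A$-linear and surjective, and satisfies $\delta(\tau z)=g^{q-1}\tau\delta(z)$. So $H[g]$ lies in a finitely generated $R$-submodule of $H$.
\end{proof}

\section{Shtukas in one degree}\label{sec4}

The functor $\G(M)$ is represented by
\[U(M)=\Sym(M)/(z^q-\tau z\mid z\in M).\]
As a group scheme, it is the one attached for $q=p$ to the module $A[F]\otimes_RM$. We write $\VV(M)=\Spec\Sym(M)$.

\begin{prop}\label{PBW}
\begin{enumerate}
\item[(a)] For a shtuka $M$, the scheme $\G(M)$ is flat, and it is the kernel of a faithfully flat homomorphism $\VV(M)\to\VV(\sigma^*M)$. Moreover, $\Prim(\G(M))=A[F]\otimes_RM$ and $\M(\G(M))=M$.
\item[(b)] If $G$ is of additive type, $\Prim(G)$ is flat and \eqref{B} holds, then $G\cong\G(\M(G))$.
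\end{enumerate}
\end{prop}
\begin{proof}
For a linear form $\lambda$ on $\sigma^*M$, consider the map $\sigma^*M\to\Sym(M)$ given by $1\otimes z\mapsto z^q-\tau z-\lambda(1\otimes z)$. Its Koszul complex is filtered by degree, and the associated graded is the Koszul complex of $1\otimes z\mapsto z^q$. The latter resolves the flat algebra $\Sym(M)/(z^q)$. This is clear for free $M$, and follows in general from Lazard's theorem that flat modules are filtered colimits of finite free ones. Hence the quotient algebra $U_\lambda$ has
\[\gr U_\lambda=\Sym(M)/(z^q\mid z\in M),\]
and is faithfully flat. Taking $\lambda=0$, and taking the universal $\lambda$ over $\Sym(\sigma^*M)$, proves the first sentence of (a).

For the rest we may assume $q=p$. Let $\varphi\colon U(M)\to B$ be a map to a flat Hopf algebra which is injective on $M$. Let $u$ be an element of the augmentation ideal, of filtration degree exactly $n\ge1$. The $n$-fold reduced comultiplication sends $u$ to the symmetrization of its symbol, which lies in $M^{\otimes n}$. The symmetrization $\gr_nU(M)\to M^{\otimes n}$ is injective, by Lazard's theorem and because all exponents are less than $p$. The map $M^{\otimes n}\to B^{\otimes n}$ is injective by flatness. Therefore $\varphi(u)\neq0$, and $\varphi(u)$ is not primitive if $n\ge2$. For $\varphi=\mathrm{id}$ this gives (a). For the surjection $U(\Prim(G))\to\O(G)$ it gives (b).
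\end{proof}

\begin{prop}\label{artin}
Let $A$ be an Artin local ring and $G$ a balanced $\Fq$-group. Then $\M(G)$ is a shtuka, and $G\cong\G(\M(G))$.
\end{prop}
\begin{proof}
Let $k$ be the residue field. Since $G_k$ is affine, $G=\Spec B$ with $B$ free over $A$. Choose a basis $(e_i)$ of $\Prim(G_k)$. The monomials $e^\nu/\nu!$ with $0\le\nu_i<p$ form a basis of $B_k$. Lift it to a basis of $B$ containing $1$, and let $t_i\colon B\to A$ be the coordinate at the lift of $e_i$.

In the commutative convolution algebra $\Hom_A(B,A)$, the definition of the Verschiebung gives $t_i^p=(\sigma_p^*t_i)\circ V_G^*=0$. Let $D$ be the free module on symbols $e^{[\nu]}$, $0\le\nu_i<p$, with comultiplication $e^{[\lambda]}\mapsto\sum_{\mu+\nu=\lambda}e^{[\mu]}\otimes e^{[\nu]}$. Define
\[\theta\colon B\longrightarrow D,\qquad b\longmapsto\sum_\nu t^\nu(b)\,e^{[\nu]}.\]
The sum is finite. Indeed, if $\Delta b=\sum b'_j\otimes b_j''$ and $t^\nu(b)\ne0$, then each $t_i$ occurring in $t^\nu$ is non-zero on some $b'_j$. Since $t_i^p=0$, the map $\theta$ is a morphism of coalgebras, and $\theta(1)=e^{[0]}$. It is bijective over $k$, hence bijective.

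It follows that $\Prim(G)$ is free and reduces to $\Prim(G_k)$. So its summand $\M(G)$ is flat and reduces to $\M(G_k)$. The map of flat algebras $U(\M(G))\to B$ is bijective over $k$ by Theorem \ref{known}(a), hence bijective.
\end{proof}

\section{The functor $\G$ on complexes}\label{sec5}

For a perfect complex $C$, represented by a bounded complex $P$ of finitely generated projective $R$-modules, put $\Sol(C)=\underline{\Hom}_R(P,\Ga)$.

\begin{prop}\label{represent}
If $C$ is a derived shtuka, then $\Sol(C)$ has cohomology only in degree $0$. This cohomology sheaf $\G(C)$ is a balanced $\Fq$-group, and its formation commutes with base change.
\end{prop}
\begin{proof}
The terms of $\Sol(C)$ are direct factors of powers of $\Ga$. By Theorem \ref{known}(a), the fibre at $x$ is exact outside degree $0$, where its cohomology is $\G(H^0(C_x))$. If the last term sits in positive degree, Lemma \ref{fibres} lets us replace the last two terms by the kernel of the map between them. If the first term sits in negative degree, we likewise replace the first two terms by a cokernel. Both steps commute with base change, and preserve the cohomology and the vanishing of the Verschiebung. After finitely many steps, one term remains.
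\end{proof}

We need Mac Lane's resolution. There is a resolution $P_\bullet(W)\to W$, functorial in the $\Fq$-vector space $W$, whose terms are finite sums of functors $\Fq[W^n]$. For instance, this follows because these functors are noetherian projective generators of the functor category \cite{PS}. It sheafifies to a resolution of any sheaf. We have
\[\RHom(\Fq[X],\Ga)=R\Gamma(X,\O)\]
for an algebraic space $X$. So for affine $G$, the complex $\Hom(P_\bullet(G),\Ga)$ computes $\Ext^*(G,\Ga)$.

\begin{thm}[\cite{Bre}, \cite{FLS}]\label{breen}
For $i>0$, the $R$-bimodule $\Ext^i(\Ga,\Ga)$ is a free left $A$-module on classes $e_h$, indexed by the $h\ge0$ with $2q^h\mid i$. We have $e_ha=a^{q^h}e_h$ for $a\in A$. Both $\tau e_h$ and $e_h\tau$ lie in $Ae_{h+1}$, which is read as $0$ if $2q^{h+1}\nmid i$.
\end{thm}
\begin{proof}
Let $q=p$. By the above, $\Ext^i(\Ga,\Ga)=A\otimes\bigoplus_n\Ext^i(\mathrm{Id},\Sym^n)$, where the groups on the right are taken among functors of $\Fp$-vector spaces. The theorem of \cite{FLS} says that $\Ext^i(\mathrm{Id},\Sym^n)$ is one-dimensional if $n$ is a power of $p$ and $2n\mid i$, and zero otherwise. The integer $n$ is the degree of the polynomial cochains, which gives the assertions on the bimodule structure. For general $q$, since $\Fq/\Fp$ is separable, $\Ext_{\Fq}$ is the summand of $\Ext_{\Fp}$ on which the two actions of $\Fq$ agree. This selects those $n$ which are powers of $q$.
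\end{proof}

\begin{lemma}\label{nilp}
For a shtuka $M$ and $i>0$, the module $\Ext^i(\G(M),\Ga)$ is killed by $\tau^{2i+1}$. It is finite-dimensional if $A$ is a field and $M$ is finitely generated over $R$.
\end{lemma}
\begin{proof}
By Theorem \ref{breen}, $\tau^i$ kills $\Ext^i(\Ga,\Ga)$. By Lazard's theorem and the explicit complex, it kills $\Ext^i(\VV(L),\Ga)$ for every flat $L$. For affine groups, the same complex computes $\Ext$ in the fpqc topology, on schemes of suitably bounded size. There, the sequence $0\to\G(M)\to\VV(M)\to\VV(\sigma^*M)\to0$ is exact by Proposition \ref{PBW}, and the first claim follows. For the second, use an exact sequence $0\to\G(M)\to\Ga^n\to\Ga^{n'}\to0$.
\end{proof}

Choose an injective resolution $\Ga\to J$ in sheaves of left $R$-modules. Its terms are also injective as sheaves of $\Fq$-vector spaces. For a bounded complex of sheaves $K$, put
\[\N(K)=\Hom(K,J)=\RHom(K,\Ga)\in D(R).\]
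For perfect $C$, we have an adjunction, compatible with base change,
\begin{equation}\label{adj}
\RHom(K,\Sol(C))=\RHom_R(C,\N(K)).
\end{equation}
The complex of bimodules $E=\N(\Ga)$ contains $H^0(E)=R$, and $\N(\Sol(C))=E\otimes_R^LC$. With $\bar E=E/R$, we obtain a distinguished triangle
\begin{equation}\label{triangle}
C\longrightarrow\N(\Sol(C))\longrightarrow\bar E\otimes^L_RC\longrightarrow C[1].
\end{equation}

\begin{thm}\label{ff}
For derived shtukas $C$ and $C'$, the map
\[\Ext^i_R(C',C)\longrightarrow\Ext^i(\G(C),\G(C'))\]
is bijective for $i\le0$. In particular, $\G$ is fully faithful, $\M(\G(C))=H^0(C)$, and $\Ext^i_R(C',C)=0$ for $i<0$.
\end{thm}
\begin{proof}
By \eqref{adj} and \eqref{triangle}, it suffices to show that $\RHom_R(C',\bar E\otimes^L_RC)$ lies in degrees $\ge1$. Let $A(h)$ be the bimodule $A$, with right action through $\sigma^h$, and with $\tau$ acting as zero on both sides. By Theorem \ref{breen}, $\bar E$ has cohomology only in degrees $\ge2$, and each cohomology group has a finite filtration with quotients $A(h)$. Now
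\[\RHom_R\bigl(C',A(h)\otimes^L_RC\bigr)=\RHom_A\bigl(\ell(C'),L(\sigma^h)^*\ell(C)\bigr).\]
This lies in degrees $\ge-1$, since $\ell(C)$ and $\ell(C')$ have Tor-amplitude in $[-1,0]$. As $C$ and $C'$ are perfect, the hypercohomology spectral sequence converges, and the claim follows.
\end{proof}

\section{Essential surjectivity}\label{sec6}

The complex $\N(G)$ is too large to be the derived shtuka of $G$, because of the third term in \eqref{triangle}. Over a complete local ring, we will construct that term from the Artin quotients, and then remove it.

\begin{lemma}\label{coherent}
Let $A$ be noetherian and $G$ an $\Fq$-group. The maps
\[\Ext^i(G^{(q)},\Ga)\longrightarrow\Ext^i(G,\Ga)\]
induced by the relative Frobenius $G\to G^{(q)}$ have kernel and cokernel finite over $A$.
\end{lemma}
\begin{proof}
The relative Frobenius is finite and surjective. Hence the finitely presented algebraic stack $\mathcal X=[G^{(q)}/G]$ has finite diagonal, and its unit section is surjective. So $\mathcal X$ is proper, and the modules $H^j(\mathcal X^n,\O)$ are finite (\cite{Ols}, Theorem 1.2).

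The nerve $K_\bullet$ of the action groupoid is a simplicial sheaf of vector spaces, whose associated complex is $\cone(G\to G^{(q)})$. This cone is resolved by $P_\bullet(K_\bullet)$, and $\RHom(\Fq[K_\bullet^n],\Ga)=R\Gamma(\mathcal X^n,\O)$. Thus all $\Ext^i(\cone(G\to G^{(q)}),\Ga)$ are finite.
\end{proof}

\begin{prop}\label{complete}
Let $(A,\m,k)$ be a complete noetherian local ring. Every balanced $\Fq$-group $G$ is isomorphic to $\G(C)$ for a derived shtuka $C$.
\end{prop}
\begin{proof}
Put $d=\dim A$ and $m=d+3$.

\emph{Step 1: a bounded model of $\N(G)$.} Let $K$ be the complex $P_m(G)\to\dots\to P_0(G)$. Then $\N(K)$ is an iterated extension of finitely many complexes $R\Gamma(G^n,\O)[-j]$, $j\geq0$. These are bounded and commute with derived base change, since $G^n$ is flat and finitely presented. Hence $\N(K)$ commutes with base change and has Tor-amplitude in degrees $\ge0$. We represent it by a bounded complex of shtukas $N$ in degrees $\ge0$. The cone of $\N(G)\to N$ lies in degrees $\ge m$, and for every $A$-algebra $A'$,
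\begin{equation}\label{model}
H^i(N_{A'})=\Ext^i(G_{A'},\Ga)\qquad(i<m).
\end{equation}
The relative Frobenius is functorial on sheaves, and equals $\tau$ on $\Ga$. So under \eqref{model}, the map $\Phi\colon\sigma^*N\to N$ induces the maps of Lemma \ref{coherent}. It follows that $H^i(\ell(N)\otimes L)$ is finite for $i\le d+1$ and $L=A/J$, and then for all finite $L$ by d\'evissage.

\emph{Step 2: the surplus.} Let $A_s=A/\m^s$ and $M_s=H^0(N_{A_s})=\M(G_{A_s})$. By Propositions \ref{artin} and \ref{PBW}, the module $M_s$ is flat over $A_s$, and its formation commutes with base change. Thus $M_s\to N^0_{A_s}$ is injective modulo $\m$. So the $Q_s=N_{A_s}/M_s$ form a compatible system of complexes of shtukas.

The limit $Q=\varprojlim Q_s$ is a bounded complex of shtukas over $A$. Its terms are completions of free $A$-modules, and $Q_{A_s}=Q_s$ (\cite{St}, 0912). There is a natural map $N\to Q$. For each Artin quotient $\bar A$ of $A$,
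\begin{equation}\label{surplus}
H^0(Q_{\bar A})=0,\qquad H^i(Q_{\bar A})=\Ext^i(G_{\bar A},\Ga)\quad(0<i<m).
\end{equation}

Write $Q_k$ as the sum of its cohomology and of complexes $D\xrightarrow{=}D$. Lifting the spaces $D$ to completed free modules, we split off a contractible summand from $Q$, as a complex of $A$-modules. What remains is a complex $Q'$ of completed free modules with $Q'^i\otimes k=H^i(Q_k)$. By \eqref{surplus} and Lemma \ref{nilp}, $Q'^i$ is zero for $i\le0$, and finite free for $i<m$. This has three consequences.
\begin{enumerate}
\item[(1)] $H^0(Q_x)=0$ for all $x$.
\item[(2)] $H^i(\ell(Q)\otimes L)$ is finite for $i\le d+1$ and finite $L$.
\item[(3)] $H^i(Q_x)$ is killed by $\tau^{2i+1}$, for $0<i\le d+1$ and all $x$.
\end{enumerate}
For (3), note that $H^i(Q_{A/\p})=\varprojlim_sH^i(Q_{A/(\p+\m^s)})$ in this range. By \eqref{surplus}, Proposition \ref{artin} and Lemma \ref{nilp}, this limit is killed by $\tau^{2i+1}$. Now localize at $\p$.

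\emph{Step 3: removing the surplus.} Let $X=\cone(N\to Q)[-1]$. This is a bounded complex of shtukas in degrees $\ge0$, with $X_k\simeq M_1$. By (1) and \eqref{model}, $H^0(X_x)=\M(G_x)$ for all $x$. We claim that
\begin{equation}\label{gap}
H^i(X_x)=0\qquad\text{for all $x$ and }1\le i\le d+1.
\end{equation}
Fix such an $i$, and put $T(L)=H^i(\ell(X)\otimes L)$. By Step 1 and (2), this half-exact functor preserves finite modules. Also $T(k)=H^i(\ell(M_1))=0$. For a prime $\p\ne\m$ and $a\in\m\smallsetminus\p$, there is an exact sequence
\[T(A/\p)\xrightarrow{\ a\ }T(A/\p)\longrightarrow T(A/(\p,a)).\]
Induction on the dimension of the support and Nakayama's lemma give $T=0$ on finite modules. Hence $T(k(x))=0$, so $\Phi$ is surjective on $H^i(X_x)$.

On the other hand, $H^i(X_x)$ lies in an exact sequence between $H^{i-1}(Q_x)$ and $H^i(N_x)$. So it is killed by a power of $\tau$, by (1), (3) and Lemma \ref{nilp}. These two properties force $H^i(X_x)=0$, proving \eqref{gap}.

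By Lemma \ref{amplitude}, $H^{d+1}(X\otimes L)=0$ for all $L$. This says that $\coker(X^d\to X^{d+1})$ is a pure submodule of $X^{d+2}$, so it is flat. Then the image and the kernel of $X^d\to X^{d+1}$ are flat too. Let $C$ be the canonical truncation of $X$ in degrees $\le d$. It is a complex of shtukas, and the truncation commutes with base change.

By \eqref{gap}, $C_x$ is concentrated in degree $0$. The complex $X/C$ has Tor-amplitude in degrees $\ge d+1$. Hence $H^i(\ell(C))$ embeds into $H^i(\ell(X))$ for $i\le d$, and vanishes for $i>d$. In particular it is finite. Since $d<m$, the map $C\to N$ lifts to
\[v\colon C\longrightarrow\N(G),\]
and $v$ induces isomorphisms $C_x\simeq\M(G_x)$ for all $x$.

\emph{Step 4: perfectness.} Let $x$ correspond to the prime $\p$. By Lemma \ref{spread}(a), $\M(G_x)$ extends to a perfect shtuka $M'$ over some $A'=(A/\p)_f$. After shrinking, the isomorphism $M'_x\simeq C_x$ extends to $w\colon M'\to C_{A'}$, because $M'$ is perfect. Composing with $v$ gives a homomorphism $G_{A'}\to\G(M')$. It is an isomorphism at the generic point, so after shrinking again it is an isomorphism.

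It follows that $w$ is an isomorphism on all fibres. By Lemma \ref{amplitude} applied to its cone, $w$ is a quasi-isomorphism. Proposition \ref{perfect} now shows that $C$ is perfect, so it is a derived shtuka. By \eqref{adj}, $v$ corresponds to a morphism $G\to\G(C)$. This is a fibrewise isomorphism by Theorem \ref{known}(a), hence an isomorphism by Lemma \ref{fibres}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Full faithfulness is Theorem \ref{ff}. Let $G$ be a balanced $\Fq$-group. By Lemma \ref{spread}(b), we may assume that $A$ is finitely generated over $\Fq$. By Proposition \ref{complete}, $G$ lies in the essential image over each completed local ring $\hat A_x$. By Lemma \ref{spread}(b), it does so over a finitely generated $A$-subalgebra of $\hat A_x$. By Artin approximation \cite{Art}, that subalgebra maps to an \'etale neighbourhood of $x$. So there are a faithfully flat \'etale $A$-algebra $A'$, a derived shtuka $C'$ over $A'$, and an isomorphism $G_{A'}\cong\G(C')$.

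By Theorem \ref{ff}, the descent datum of $G_{A'}$ gives a descent datum on $C'$ in the derived category, and the negative $\Ext$ sheaves of $C'$ with itself vanish. Such a datum on a bounded complex is effective (\cite{BBD}, 3.2.4). We obtain a bounded complex of $\O[\tau]$-modules on the small \'etale site, with quasi-coherent cohomology. Its derived global sections $C\in D(R)$ satisfy $C_{A'}\simeq C'$.

Finite generation of the top cohomology descends from $A'$ to $A$. Applying this to successive cones, we see that $C$ is pseudo-coherent. Finite Tor-dimension over $A$ and the fibre condition descend too. Thus $C$ is a derived shtuka, and $G\cong\G(C)$ by descent.

A distinguished triangle of derived shtukas gives a short exact sequence, by Proposition \ref{represent}. Conversely, suppose that $\G(C)\to\G(C'')$ is faithfully flat. Then $C''_x\to C_x$ is injective on $H^0$ for all $x$. So the cone of $C''\to C$ is a derived shtuka, and it corresponds to the kernel.
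\end{proof}

\section{Group schemes of additive type}\label{sec7}

Write $C(G)$ for the derived shtuka of a balanced $\Fq$-group $G$. By Lemma \ref{spread}(c), if $H^i(C(G))=0$ for all $i>0$, then $C(G)=\M(G)$ is a finitely presented shtuka.

\begin{proof}[Proof of Theorem \ref{flatthm}]
The equivalence is Proposition \ref{PBW}. For $G=\Spec B$, the module $\Prim(G)$ is the kernel of a map of flat modules $B\to B\otimes B$. So it is flat in weak global dimension at most $2$.

If $M$ is finitely presented, then so is $U(M)$. Conversely, let $M$ be a shtuka with $G=\G(M)$ finitely presented. Then $G$ is balanced; put $C=C(G)$. Suppose that the top cohomology $H=H^i(C)$ has degree $i>0$. By \eqref{triangle}, there is an exact sequence
\[H^{i-1}(\bar E\otimes^L_RC)\longrightarrow H\longrightarrow\Ext^i(G,\Ga).\]
Both outer terms are killed by a power of $\tau$, by Theorem \ref{breen} and Lemma \ref{nilp}. But $H/A\tau H=H^i(\ell(C))=0$. Hence $H=0$, a contradiction. So $M=C$ is finitely presented. A finite set of generators of $M$ gives the embedding required in (C2$'$).
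\end{proof}

\begin{ex}\label{cech}
For $f\in A$, the shtuka $A_f$ with $\tau z=z^q$ is isomorphic to $R/R(1-f^{q-1}\tau)$, with generator $1/f$. It is perfect, and
\[\G(A_f)=\Spec A[y]/(f^{q-1}y^q-y).\]
Via $y\mapsto fy$, this is the open subgroup of the constant group $\Fq$ whose fibre is $\Fq$ where $f\ne0$, and zero elsewhere.

For a closed set $Z=V(f_1,\dots,f_n)$ and a finite $\Fq$-vector space $W$, let $W_Z$ be the \'etale $\Fq$-group given by the constant sheaf $W$ on $Z$. The \v Cech complex
\[A\longrightarrow\bigoplus_iA_{f_i}\longrightarrow\bigoplus_{i<j}A_{f_if_j}\longrightarrow\cdots\]
is a derived shtuka, and its group is $\coker(\bigoplus\G(A_{f_i})\to\Fq)=(\Fq)_Z$. Therefore $H^i(C(W_Z))=W^\vee\otimes H^i_Z(A)$.
\end{ex}

\begin{prop}\label{surface}
Let $A$ be noetherian with $\dim A\le2$, and let $G$ be a balanced $\Fq$-group of additive type. Then $H^i(C(G))=0$ for all $i>0$.
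\end{prop}
\begin{proof}
By faithful flatness, we may assume that $A$ is complete local, with residue field $k$, and that $G\subset\Ga^n$.

\emph{Reduction to the \'etale case.} The coordinates generate $\M(G_k)$. Choose a maximal subset of them which is $k[\tau]$-linearly independent in $\M(G_k)$. It defines $\varphi\colon G\to\Ga^e$, such that $\varphi_k$ is faithfully flat with finite kernel. The locus where $\varphi$ is flat and quasi-finite is open and contains the closed fibre, so it contains the unit section. By translation in the geometric fibres, $\varphi$ is flat and quasi-finite everywhere. It is surjective because $\Ga^e$ has connected fibres.

Thus $K=\ker\varphi$ is balanced, affine and quasi-finite, and $H^i(C(G))=H^i(C(K))$ for $i>0$. As $A$ is henselian, the finite part $K^f$ is an open and closed subgroup of $K$. The quotient $K/K^f$ is affine and \'etale, and $K^f$ is balanced by Remark \ref{remB}. By Theorem \ref{known}(b), $C(K^f)$ lies in degree $0$. It therefore suffices to prove the assertion for all affine \'etale $\Fq$-groups $G$.

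\emph{Reduction to a normal base.} Let $A'$ be a finite $A$-algebra with full support, and let $H\ne0$ be an $A$-module. Then $H\otimes A'\ne0$. Indeed, its character dual is $\Hom_A(A',H^*)$, whose set of associated primes is $\Supp A'\cap\Ass H^*\neq\emptyset$. Apply this to the top cohomology of $C(G)$, with $A'$ a product of normalizations of the irreducible components in suitable finite field extensions. So we may assume that $A$ is a complete normal local domain, and that the generic fibre of $G$ is a constant group $\Lambda$.

\emph{The \'etale case.} Let $S=\Spec A$, with closed point $s$. Since $G$ is \'etale and separated over the normal scheme $S$, it is an open subgroup $\coprod_{v\in\Lambda}U_v$ of $\Lambda_S$. Each $U_v$ is affine, so its complement in $S$ is a union of prime divisors. Let $D_1,\dots,D_t$ be the divisors which occur, and let $\Lambda_j\subset\Lambda$ be the fibre of $G$ at the generic point of $D_j$. Distinct $D_j$ meet only in $s$. Hence, for some $W$, there is an exact sequence
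\[0\longrightarrow G\longrightarrow\Lambda_S\longrightarrow\bigoplus_j(\Lambda/\Lambda_j)_{D_j}\longrightarrow W_{\{s\}}\longrightarrow0.\]
We have $H^i_{\{s\}}(A)=0$ for $i>2$. We also have $H^i_{D_j}(A)=0$ for $i>1$. If $\dim A=2$, this is the Hartshorne--Lichtenbaum theorem (\cite{Har}, 3.1): the top local cohomology of a complete local domain vanishes for supports of positive dimension. By Example \ref{cech} and the two triangles attached to the sequence, $C(\Lambda_S/G)$ lies in degrees $\le1$, and $C(G)$ lies in degrees $\le0$.
\end{proof}

All our counterexamples come from one group scheme.

\begin{ex}\label{theexample}
Let $I=(f_1,f_2,f_3)\subset A$ and $f=f_1f_2f_3$. Consider the closed subgroup of $\Ga^3$ given by
\[G=\Spec A[y_1,y_2,y_3]\big/\bigl(f_i^{q-1}y_i^q-y_i\ (i=1,2,3),\ \ f_1y_1+f_2y_2+f_3y_3\bigr).\]
It is the kernel of the sum map $\bigoplus\G(A_{f_i})\to\Fq$. So it is \'etale, balanced and of additive type. The last two terms of the \v Cech complex,
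\[C=\Bigl[\,C^0=\bigoplus_{i<j}A_{f_if_j}\longrightarrow C^1=A_f\,\Bigr],\]
form a derived shtuka, as the differential is surjective on fibres. At a point $x$, the complex
\[\G(A_f)\longrightarrow\bigoplus_{i<j}\G(A_{f_if_j})\longrightarrow\bigoplus_i\G(A_{f_i})\longrightarrow\Fq\]
is the augmented chain complex of the simplex with vertices $\{i\mid f_i(x)\ne0\}$. It is exact at the two middle terms, so $G=\G(C)$. In particular, there is an exact sequence
\begin{equation}\label{Mseq}
0\longrightarrow\M(G)\longrightarrow C^0\longrightarrow C^1\longrightarrow H^3_I(A)\longrightarrow0,
\end{equation}
and $H^2_I(A)$ is a quotient of the $R$-module $\M(G)$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{dimthm}]
Assume (i). By Proposition \ref{surface}, every balanced $\Fq$-group of additive type comes from a finitely presented shtuka. Conversely, if $M$ is a finitely generated shtuka, then $\G(M)$ is such a group, because $A$ is noetherian. With Proposition \ref{PBW}, this proves (iii). Applying it with $p$ in place of $q$ shows that $\Prim(G)$ is flat for every finitely presented $G$ of additive type. Its summand $\M(G)$ is then flat, which proves (ii).

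Now let $\dim A\ge3$. Choose a prime $\m$ of height $3$, and $f_1,f_2,f_3\in A$ forming a system of parameters of $A_\m$. We show that $M=\M(G)$ is not flat, for $G$ as in Example \ref{theexample}. This contradicts (ii), and by Proposition \ref{PBW}(a) also (iii).

We may assume that $(A,\m,k)$ is local. The modules $C^0$ and $C^1$ have no local cohomology at $\m$. Hence \eqref{Mseq} gives
\[H^2_\m(M)=H^3_\m(A)\ne0,\qquad H^3_\m(M)=0.\]
If $M$ were flat, we would have $H^i_\m(M)=M\otimes H^i_\m(A)$ for all $i$. Since $k$ embeds into $H^3_\m(A)$, the second equation would give $M\otimes k=0$. Then $M\otimes L=0$ for every $\m$-power torsion module $L$. For $L=H^2_\m(A)$, this contradicts the first equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{false}]
For (C2), take $A=\Fq[f_1,f_2,f_3,\varepsilon]/(\varepsilon^2,\varepsilon f_3)$ in Example \ref{theexample}. Then
\[H^2_I(A)=\varepsilon\cdot H^2_{(f_1,f_2)}(\Fq[f_1,f_2]).\]
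This module is killed by $\tau$, supported at the origin, and of infinite length. So $\M(G)$ is not finitely generated over $R$ on any neighbourhood of the origin.

For (C3), take $A=\Fq[f_1,f_2,f_3,t]$, and let $C'=[R\oplus C^0\to C^1]$, where $1\in R$ maps to $t/f$. This is a derived shtuka, and the triangle $C\to C'\to R\to C[1]$ gives an extension
\[0\longrightarrow\Ga\longrightarrow G'\longrightarrow G\longrightarrow0.\]
Thus $G'$ is smooth, affine and balanced, and its fibre at the origin is the subgroup $\Ga$. The image of the restriction map $\M(G')=H^0(C')\to R$ is the annihilator of the class of $t/f$ in
\[H^3_I(A)=H^3_I(\Fq[f_1,f_2,f_3])\otimes\Fq[t].\]
Suppose that $\sum a_n\tau^n$ kills this class, so that $\sum a_nt^{q^n}/f^{q^n}=0$ in $H^3_I(A)$. The coefficient of $t$ shows that $a_0|_{t=0}$ kills the non-zero class of $1/f$. Hence $a_0$ vanishes at the origin.

So every element of $\M(G')$ has zero derivative on the fibre at the origin. The same holds for the other eigenspaces of $\Prim(G')$, which restrict to polynomials in the $p$-th power of the coordinate on $\Ga$. Since $\Prim$ commutes with localization, $G'$ has no closed embedding into a power of $\Ga$ over any neighbourhood of the origin, equivariant or not.
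\end{proof}

\end{document}
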